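\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Berg}{\operatorname{Berg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}

\title[Trivial Chern class and arbitrary Chern roots]{Toric vector bundles with trivial Chern class and arbitrary Chern roots}
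\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for each $r$ there is a finite set of complete toric varieties of dimension at most $r-1$ such that every toric vector bundle of rank $r$ with trivial equivariant Chern class on a complete toric variety is, up to a character, pulled back from one of them. This was proved by Payne for $r\leq 3$ and by Cristancho for affinely independent Chern roots. We attach to the bundle an explicit fan generated by $0/1$ vectors, and deduce that the bundle has a unique coarsest fan of definition, which coarsens the sweep fan of its Chern roots. The same results hold for tropical bundles whose matroid is modular, while finiteness fails for the V\'amos matroid. As an application, for all $n\geq 3$ and all $r$ we find projective toric varieties of dimension $n$ on which every toric vector bundle of rank at most $r$ with trivial Chern class is trivial.
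\end{abstract}
\maketitle

\section{Introduction}

A \emph{toric vector bundle} is a vector bundle on a toric variety with a compatible action of the torus. By Klyachko's classification~\cite{Kly}, such a bundle amounts to a family of filtrations of one vector space, which Kaveh and Manon~\cite{KM1} assemble into a piecewise linear map. The total equivariant Chern class is a piecewise polynomial function on the fan, and the bundle has \emph{trivial Chern class} when this function is a single polynomial. This is the case for \emph{trivial} bundles, the direct sums of characters, but not only for them. By the Euler sequence, $\mathcal{O}(1)\oplus\Omega(1)$ on $\mathbb{P}^{r-1}$ is another example. Since Chern classes cannot detect these bundles, one would like a structural answer to the following question.
\begin{quote}
\centering
\emph{Where do the toric vector bundles with trivial Chern class come from?}
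\end{quote}

\subsection{Bundles with trivial Chern class}
A bundle of rank $r$ with trivial Chern class on a complete fan $\Delta\subset N_\R$ has a multiset $\bu=\{u_1,\dots,u_r\}$ of global \emph{Chern roots} in the character lattice $M$. They define a linear map
\[
U:N_\R\to\R^r/\R\one,\qquad U(x)=(u_1(x),\dots,u_r(x)).
\]
The hyperplanes $z_i=z_j$ cut out the \emph{permutohedral fan} $\Sigma_r$ in $\R^r/\R\one$. Its preimage under $U$ is the \emph{sweep fan} $\Sigma(\bu)$, see~\cite{PP}.

Payne~\cite[Thms.~4.4 and 4.5]{Pay} answered the question for $r\leq 3$: up to a character, the nontrivial bundles are pulled back from a finite list of projective toric curves and surfaces. Cristancho~\cite[Thms.~1.1 and 1.3]{Cri} treated higher rank under the assumption that $u_1,\dots,u_r$ are affinely independent, which forces $r\leq \dim N_\R+1$. He showed that a twist of the bundle is then pulled back along $U$ from a coarsening of $\Sigma_r$. His proof applies to the tropical toric vector bundles of Kaveh--Manon~\cite{KM2} and Khan--Maclagan~\cite{KhM}, in which a matroid $\M$ replaces the vector space. He also gave a tropical bundle with dependent roots that does not descend to any coarsening of its sweep fan~\cite[Ex.~4.2]{Cri}.

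We show that this obstruction comes from the matroid. For modular matroids, and hence for vector bundles, no assumption on the roots is needed.

\begin{theorem}[Tropical bundle version]\label{thm:tropical}
For every $r\geq 1$ there is a finite set $\mathfrak{X}_r$ of complete fans in $\R^r/\R\one$ with the following property. Let $\Phi:|\Delta|\to\Berg(\M)$ be a tropical bundle of rank $r$ on a complete fan $\Delta$, with trivial Chern class and Chern roots $\bu$. Assume that
\begin{equation}\label{hyp}
\text{$\M$ is modular, or the distinct elements of $\bu$ are affinely independent.}\tag{$*$}
\end{equation}
Then one can construct
\begin{enumerate}
\item a fan $\Theta$ in $\R^r/\R\one$ whose cones are generated by $0/1$ vectors,
\item a complete fan $\Theta^+\in\mathfrak{X}_r$ that has $\Theta$ as a subfan, and
\item a tropical bundle $\Psi:|\Theta^+|\to\Berg(\M)$ whose Chern roots on each cone of $\Theta$ are $z_1-z_r,\dots,z_{r-1}-z_r,0$,
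\end{enumerate}
such that $U:\Delta\to\Theta$ is a morphism of fans and $\Phi\otimes(-u_r)=\Psi\circ U$.
\end{theorem}

The fan $\Theta$ is canonical, and it determines all the complete fans that carry $\Phi$.

\begin{corollary}\label{cor:coarsest}
The complete fan $\Xi=U^{-1}\Theta$ coarsens $\Sigma(\bu)$. The map $\Phi$ is a tropical bundle on a complete fan $\Gamma$ in $N_\R$ if and only if $\Gamma$ refines $\Xi$. In particular, $\Phi$ is trivial exactly when $\Xi$ consists of the single cone $N_\R$.
\end{corollary}

If $u_1,\dots,u_r$ are affinely independent then $U$ is onto, so $\Theta=\Theta^+$ is a coarsening of $\Sigma_r$, and we recover Cristancho's theorem. The nonzero vectors of a vector space form a modular matroid, so we also obtain our main result.

\begin{theorem}[Vector bundle version]\label{thm:vector}
Let $\mathcal{E}$ be any toric vector bundle of rank $r$ with trivial Chern class on a complete toric variety $X_\Delta$, and let $\bu$ be its Chern roots.
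\begin{enumerate}
\item There are a fan $\Theta^+$ in the finite set $\mathfrak{X}_r$ and a toric vector bundle $\mathcal{F}$ on $X_{\Theta^+}$ such that $U$ induces a toric morphism $\pi_U:X_\Delta\to X_{\Theta^+}$ and there is an equivariant isomorphism
\[
\mathcal{E}\otimes\mathcal{O}(\operatorname{div}\chi^{-u_r})\cong\pi_U^*\mathcal{F}.
\]
\item There is a common coarsening $\Xi$ of $\Delta$ and $\Sigma(\bu)$ such that $\mathcal{E}$ descends along the surjection $X_\Delta\to X_\Xi$. It descends equivariantly to a coarsening $\Gamma$ of $\Delta$ if and only if $\Gamma$ refines $\Xi$.
\end{enumerate}
\end{theorem}

Payne's targets are projective. In Cristancho's theorem, a single target both belongs to a finite list and receives a surjection, whereas Theorem~\ref{thm:vector} uses two. The next result shows that these differences are unavoidable. In it we allow twists by arbitrary characters and pullbacks along arbitrary morphisms of fans.

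\begin{theorem}\label{thm:sharp}
Theorems~\ref{thm:tropical} and~\ref{thm:vector} are sharp in the following ways.
\begin{enumerate}
\item For $r\geq 2$, the bound $r-1$ on the dimension of the targets cannot be lowered.
\item For $r\geq 4$, the targets cannot all be projective.
\item For $r=4$, no finite set of complete targets suffices if $\mathcal{F}$ is required to have trivial Chern class, or if the morphism of fans is required to be surjective.
\item For $r=4$, no finite set of fans suffices for tropical bundles with trivial Chern class over the V\'amos matroid, even if one may pass to an extension of the matroid of the same rank.
\end{enumerate}
\end{theorem}

\subsection{Applications}
The two nonexistence results~\cite[Thms.~1.4 and 1.5]{Cri} concern bundles with affinely independent roots, of rank at most $4$ and at most $\dim X+1$ respectively. We remove the independence assumption from both and allow larger ranks.

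\begin{theorem}\label{thm:four}
Let $X$ be a complete toric variety all of whose morphisms to projective space are constant, and let $\mathcal{E}$ be a toric vector bundle on $X$ with trivial Chern class. If $\mathcal{E}$ has at most four distinct Chern roots, or if its Chern roots lie in an affine plane, then $\mathcal{E}$ is trivial.
\end{theorem}

\begin{theorem}\label{thm:existence}
For all $n\geq 3$ and $r\geq 1$ there is a projective toric variety of dimension $n$ on which every toric vector bundle of rank at most $r$ with trivial Chern class is trivial.
\end{theorem}

\subsection{Flag decorations and their fans}
We use the flag decorations introduced in~\cite{Cri}. A flag decoration assigns a flat $F(S)$ of rank $|S|$ to each set $S$ of roots that can be cut off by an affine hyperplane. Cristancho builds his fan by erasing walls of $\Sigma_r$ and checking the local criterion of~\cite{MPSSW}. When the roots are dependent, this approach would lead to coarsenings of sweep fans, of which there are infinitely many in each rank $r\geq 4$. Nor can one reduce to the independent case, because $F$ need not extend to all subsets of the roots (Example~\ref{ex:triangle}).

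We instead write down the cones of $\Theta$ directly. To a chamber of the sweep fan we attach the cone spanned by the indicator vectors of all $S$ for which $F(S)$ is in the expected position relative to the flag of that chamber. A concavity inequality shows that these cones meet along faces. They form a fan which in general is neither complete nor made of cones of $\Sigma_r$.

\subsection{Organization}
Section~\ref{sec:setup} fixes notation. In Section~\ref{sec:deco} we construct the fan of a flag decoration. In Section~\ref{sec:proofs} we complete this fan, prove Theorems~\ref{thm:tropical} and~\ref{thm:vector}, and give the examples behind Theorem~\ref{thm:sharp}. The applications are proved in Section~\ref{sec:appl}.

\section{Fans, matroids and bundles}\label{sec:setup}

We work over an algebraically closed field $k$ of any characteristic. Our references are~\cite{CLS} for toric varieties and~\cite{Oxl} for matroids. We write $[r]=\{1,\dots,r\}$ and $e_S=\sum_{i\in S}e_i$, and we often omit braces and commas in small sets.

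\subsection{Fans}
Fans are finite and rational. As in~\cite{Cri}, the cones of a fan $\Delta$ may share a nonzero lineality space. Then $X_\Delta$ is the toric variety of the quotient fan, acted on by the torus of $N$. The \emph{trivial} fan has the single cone $N_\R$. A complete fan $\Gamma$ \emph{coarsens} a complete fan $\Delta$ if each cone of $\Delta$ lies in a cone of $\Gamma$.

If $A:N\to N'$ is a map of lattices and $\Delta'$ is a fan in $N'_\R$, the preimages of its cones form a fan $A^{-1}\Delta'$. The map $A$ is a morphism from a complete fan $\Delta$ to $\Delta'$ exactly when $A^{-1}\Delta'$ coarsens $\Delta$. We call the morphism \emph{surjective} if $A(N_\R)=N'_\R$.

\subsection{Bergman fans}
Let $\M$ be a loopless matroid of finite rank $r$, on a ground set that may be infinite. It is \emph{modular} if $\rk(G\cap G')+\rk(G\cup G')=\rk G+\rk G'$ for all flats $G,G'$. For an ordered basis $B=(b_1,\dots,b_r)$ and $S\subset[r]$, put $B(S)=\cl\{b_i\mid i\in S\}$.

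The \emph{level sets} of $z\in\R^r$ are the sets $z^{\geq t}=\{i\mid z_i\geq t\}$ for $t\in\R$, including $\varnothing$ and $[r]$. Modulo $\R\one$, the vector $z$ is a nonnegative combination of the $e_S$ with $S$ a level set of $z$. Let $\phi_B(z)$ be the decreasing filtration by flats
\[
\phi_B(z)^t=B(z^{\geq t}),\qquad t\in\R.
\]
The ranks of these flats determine the multiset $\{z_1,\dots,z_r\}$ of \emph{jumps}. We write $\Berg(\M)$ for the set of all such filtrations. For a finite matroid this is the support of the lifted Bergman fan. For the matroid of nonzero vectors of a vector space $E$, it is the space of valuations on $E$.

\subsection{Tropical and toric bundles}\label{ssec:bundles}
A \emph{tropical bundle} on a fan $\Delta\subset N_\R$ is a map $\Phi:|\Delta|\to\Berg(\M)$ which on each cone $\delta$ has the form $\phi_{B_\delta}\circ T_\delta$, for an ordered basis $B_\delta$ and a tuple $T_\delta\in M^r$ of \emph{local Chern roots}~\cite{KM2}. It is \emph{trivial} if one basis and one tuple serve for all cones. The twist $\Phi\otimes u$ adds $u\in M$ to all local Chern roots.

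Toric vector bundles on $X_\Delta$ with fiber $E$ over the identity correspond to tropical bundles over the matroid of nonzero vectors of $E$~\cite{Kly,KM1}. If $B_\delta=(b_i)$ and $T_\delta=(u_i)$, the module of sections over the chart of $\delta$ is the submodule of $E\otimes k[M]$ generated by the elements $b_i\otimes\chi^{-u_i}$. This description also applies when $\Delta$ has lineality. It shows that pullback along a toric morphism corresponds to composition with the map of fans, and that tensoring with $\mathcal{O}(\operatorname{div}\chi^u)$ corresponds to twisting by $u$.

\subsection{Equivariant Chern classes}\label{ssec:chern}
The total equivariant Chern class of $\Phi$ is the function $x\mapsto\prod_i(1+z_i)$, where the $z_i$ are the jumps of $\Phi(x)$. Suppose that $\Delta$ is complete and that this function is a polynomial. By unique factorization, all maximal cones have the same multiset $\bu$ of local Chern roots. After reordering the bases we may assume that every $T_\delta$ equals
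\[
T=(u_1,\dots,u_r):N_\R\to\R^r.
\]
Note that the Chern class and the multiset $\bu$ depend on the map $\Phi$ alone, and not on $\Delta$.

\section{Flag decorations}\label{sec:deco}

In this section we fix $u_1,\dots,u_r\in M$, possibly with repetitions, and a matroid $\M$ of rank $r$. By the level sets of a point $x\in N_\R$ we mean those of $T(x)$. Let $\cS$ be the collection of all level sets of all points of $N_\R$. We restate the definition of~\cite[Def.~3.6]{Cri} in terms of individual flats.

\begin{definition}
A \emph{flag decoration} is a map $F$ from $\cS$ to the flats of $\M$ such that $\rk F(S)=|S|$ for all $S\in\cS$, and $F(S)\subset F(S')$ whenever $S\subset S'$ are level sets of the same point.
\end{definition}

\subsection{The defect of a pair of level sets}
Fix a flag decoration $F$. The \emph{defect} of $S,S'\in\cS$ is
\[
\kappa(S,S')=|S\cup S'|-\rk\bigl(F(S)\cup F(S')\bigr).
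\]
It vanishes if $F(S)=B(S)$ and $F(S')=B(S')$ for one ordered basis $B$.

\begin{lemma}\label{lem:defect}
We have $\kappa(S,S')\geq 0$ for all $S,S'\in\cS$. In particular, $S\subset S'$ implies $F(S)\subset F(S')$.
\end{lemma}

\begin{proof}
Choose $x_0\in N_\R$ and $c_0\in\R$ so that $u_i(x_0)-c_0$ is positive for $i\in S$ and negative for $i\notin S$. Choose $(x_1,c_1)$ in the same way for $S'$. Let $(x_t,c_t)$ be the linear interpolation for $0\leq t\leq 1$, and put $S_t=\{i\mid u_i(x_t)>c_t\}$. This set changes only at finitely many times. For $t'$ close to $t$, both $S_t$ and $S_{t'}$ are level sets of $x_{t'}$. Listing the successive values of $S_t$, we get a sequence $S=S^0,S^1,\dots,S^m=S'$ in which any two consecutive terms are level sets of a common point.

Consider the numbers $\rk(F(S)\cup F(S^j))$. The first equals $|S|$. They do not increase at a step with $S^{j+1}\subset S^j$, and they increase by at most $|S^{j+1}\setminus S^j|$ at a step with $S^j\subset S^{j+1}$. Each function $u_i(x_t)-c_t$ is affine in $t$, so an index $i$ is added at most once, and only if $i\in S'\setminus S$. The last number is therefore at most $|S|+|S'\setminus S|$.
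\end{proof}

Call $y\in N_\R$ \emph{generic} if $u_i(y)=u_j(y)$ only when $u_i=u_j$. For generic $y$ define
\begin{align*}
\cS_y&=\{S\in\cS\mid \kappa(S,W)=0\text{ for every level set $W$ of $y$}\},\\
\theta_y&=\cone(e_S\mid S\in\cS_y)\subset\R^r/\R\one.
\end{align*}
The level sets of $y$ belong to $\cS_y$.

\subsection{Adapted bases}
The next proposition is the only step that uses \eqref{hyp} directly. Its modular case is a relative of Tits' theorem that an isometric copy of a subset of the Weyl group in a building lies in an apartment~\cite[Sec.~5.5]{AB}. For its other case, compare~\cite[Prop.~3.5]{Cri}.

\begin{proposition}\label{prop:basis}
Assume \eqref{hyp}. For each generic $y$ there is an ordered basis $B_y$ of $\M$ with $F(S)=B_y(S)$ for all $S\in\cS_y$.
\end{proposition}

\begin{proof}
Let $\varnothing=W^0\subsetneq\dots\subsetneq W^m=[r]$ be the level sets of $y$, and call the sets $D_p=W^p\setminus W^{p-1}$ \emph{blocks}. Two indices lie in the same block exactly when their roots are equal, so every member of $\cS$ is a union of blocks. For a subset $G$ of the ground set, put
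\[
d_p(G)=|D_p|+\rk\bigl(G\cup F(W^{p-1})\bigr)-\rk\bigl(G\cup F(W^p)\bigr).
\]
By submodularity, $G\subset G'$ implies $d_p(G)\leq d_p(G')$. The sum $\sum_p d_p(G)$ telescopes to $\rk G$.

For a union of blocks $S$, say that a flat $G$ has \emph{type} $S$ if $d_p(G)=|S\cap D_p|$ for all $p$. Such a flat has rank $|S|$. If $S\in\cS_y$, then $F(S)$ has type $S$ by the definition of $\cS_y$. Suppose that $G_1,\dots,G_l$ have types $S_1,\dots,S_l$. Each $|S_a\cap D_p|$ is either $0$ or $|D_p|$, so monotonicity of $d_p$ and summation over $p$ give two facts:
\begin{enumerate}
\item[(a)] $\rk(G_1\cup\dots\cup G_l)\geq|S_1\cup\dots\cup S_l|$.
\item[(b)] A flat contained in $\bigcap_a G_a$ and of rank at least $|\bigcap_a S_a|$ has type $\bigcap_a S_a$.
\end{enumerate}

Call a family of flats $(G(S))_{S\in\mathcal{L}}$ \emph{tight} if each $G(S)$ has type $S$ and
\[
\rk\bigl(G(S)\cup G(S')\bigr)\leq|S\cup S'|\qquad\text{for all }S,S'\in\mathcal{L}.
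\]
In a tight family, $S\subset S'$ implies $G(S)\subset G(S')$. By Lemma~\ref{lem:defect}, the family $(F(S))_{S\in\cS_y}$ is tight. We claim that it extends to a tight family whose index set $\mathcal{L}$ is closed under intersection.

If the distinct roots are affinely independent, then every union of blocks belongs to $\cS$. Let $\mathcal{L}$ consist of the intersections of members of $\cS_y$, and take $G=F$. This family is tight by Lemma~\ref{lem:defect} and (b).

If $\M$ is modular, we add one intersection at a time. Given a tight family and $S,S'\in\mathcal{L}$ with $S\cap S'\notin\mathcal{L}$, put $G(S\cap S')=G(S)\cap G(S')$. By modularity its rank is at least $|S\cap S'|$, so it has type $S\cap S'$ by (b). For $S''\in\mathcal{L}$, apply submodularity to the sets $G(S)\cup G(S'')$ and $G(S')\cup G(S'')$, and bound the rank of their union by (a). This gives
\[
\rk\bigl(G(S\cap S')\cup G(S'')\bigr)\leq|S\cup S''|+|S'\cup S''|-|S\cup S'\cup S''|=|(S\cap S')\cup S''|.
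\]
So the enlarged family is tight, and the claim follows.

Let $I_p$ be the smallest member of $\mathcal{L}$ containing $D_p$. Then $I_p\subset W^p$, so $G(I_p)\subset F(W^p)$. The equality $d_p(G(I_p))=|D_p|$ says that $G(I_p)$ and $F(W^{p-1})$ together span $F(W^p)$. Choose elements $b_i\in G(I_p)$, for $i\in D_p$, that extend a basis of $F(W^{p-1})$ to one of $F(W^p)$. Then $B_y=(b_1,\dots,b_r)$ is a basis. If $S\in\cS_y$ and $i\in S\cap D_p$, then $I_p\subset S$ and hence $b_i\in F(S)$. Thus $B_y(S)\subset F(S)$, and these two flats have the same rank.
\end{proof}

\subsection{A pairing between apartments}
For ordered bases $B,B'$ and $I,J\subset[r]$, put
\[
g(I,J)=|I\cup J|-\rk\bigl(B(I)\cup B'(J)\bigr),
\]
and for $z,w\in\R^r$ put
\[
K_{B,B'}(z,w)=\iint_{\R^2}g\bigl(z^{\geq t},w^{\geq t'}\bigr)\,dt\,dt'.
\]
The function $g$ vanishes when either argument is $\varnothing$ or $[r]$. So the integral is finite and depends only on the classes of $z$ and $w$ in $\R^r/\R\one$. For a vector space, it is the standard scalar product of the filtrations $\phi_B(z)$ and $\phi_{B'}(w)$ minus $z\cdot w$. The next lemma adapts familiar properties of that scalar product, see for instance~\cite{Cor}.

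\begin{lemma}\label{lem:pairing}
The function $K=K_{B,B'}$ has the following properties.
\begin{enumerate}
\item If $\lambda_I,\mu_J\geq 0$, then $K(\sum_I\lambda_Ie_I,\sum_J\mu_Je_J)\geq\sum_{I,J}\lambda_I\mu_J\,g(I,J)$.
\item $K(z,z)\leq 0$, and equality implies $\phi_B(z)=\phi_{B'}(z)$.
\item If $\phi_B(z)=\phi_{B'}(z)$, then $K(z,w)=0$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Lov\'asz~\cite{Lov}, if $f$ is a supermodular function on the subsets of $[r]$ with $f(\varnothing)=0$, then $z\mapsto\int_0^\infty f(z^{\geq t})\,dt$ is concave on $\R^r_{\geq 0}$. Since rank is submodular, $g$ is supermodular in each argument. Hence $K$ is concave and positively homogeneous in each argument, and therefore superadditive in each. As $K(e_I,e_J)=g(I,J)$, this proves (1).

Any two level sets $I,J$ of $z$ are nested, so $g(I,J)\leq 0$. Thus $K(z,z)\leq 0$. Each level set $I$ equals $z^{\geq t}$ for $t$ in an interval of positive length. So $K(z,z)=0$ forces $g(I,I)=0$, that is $B(I)=B'(I)$, for every level set $I$. This proves (2). In (3) we have $B(I)=B'(I)$ for each level set $I$ of $z$, so the integrand vanishes.
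\end{proof}

\subsection{The fan of a flag decoration}
We now come to the main result of this section.

\begin{theorem}\label{thm:fan}
Assume \eqref{hyp}. The cones $\theta_y$, for generic $y$, and their faces form a fan $\Theta(F)$ in $\R^r/\R\one$. If the class of $z\in\R^r$ lies in $\theta_y\cap\theta_{y'}$, then $\phi_{B_y}(z)=\phi_{B_{y'}}(z)$.
\end{theorem}

\begin{proof}
There are finitely many cones $\theta_y$, since they are generated by $0/1$ vectors. Fix generic points $y,y'$ and let $K=K_{B_y,B_{y'}}$. By Proposition~\ref{prop:basis}, we have $g(S,S')=\kappa(S,S')$ for $S\in\cS_y$ and $S'\in\cS_{y'}$. Let $z\in\theta_y\cap\theta_{y'}$, and take any expressions
\[
z=\sum_{S\in\cS_y}\lambda_Se_S=\sum_{S'\in\cS_{y'}}\mu_{S'}e_{S'}\qquad\text{in }\R^r/\R\one
\]
with nonnegative coefficients. Lemmas~\ref{lem:defect} and~\ref{lem:pairing} give
\[
0\geq K(z,z)\geq\sum_{S,S'}\lambda_S\mu_{S'}\,\kappa(S,S')\geq 0.
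\]
Hence $\phi_{B_y}(z)=\phi_{B_{y'}}(z)$. Now let $W$ be a level set of $y'$. Parts (3) and (1) of Lemma~\ref{lem:pairing} give
\[
0=K(z,e_W)\geq\sum_{S}\lambda_S\,\kappa(S,W).
\]
All terms on the right are nonnegative. Therefore every $S$ with $\lambda_S>0$ belongs to $\cS_{y'}$.

This holds for every expression of $z$ in the generators of $\theta_y$. So if $z_1,z_2\in\theta_y$ and $z_1+z_2\in\theta_{y'}$, then $z_1,z_2\in\theta_{y'}$. This says that $\theta_y\cap\theta_{y'}$ is a face of $\theta_y$. By symmetry it is a face of $\theta_{y'}$.
\end{proof}

\section{Bundles with trivial Chern class}\label{sec:proofs}

Let $s:\R^r/\R\one\to\R^r$ be the integral linear map with coordinates $s_i(z)=z_i-z_r$.

\subsection{Extending a bundle to a complete fan}
The fan $\Theta(F)$ need not be complete. We show that a bundle on it extends to one of finitely many completions. We use the theorem that every rational fan of strongly convex cones is a subfan of a complete one, due to Sumihiro~\cite{Sum}; see~\cite{Roh} for a combinatorial proof.

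\begin{proposition}\label{prop:extend}
For every fan $\Theta$ in $\R^r/\R\one$ there is a finite set $\mathfrak{C}(\Theta)$ of complete fans, each having $\Theta$ as a subfan, with the following property. Let $\M$ be any matroid of rank $r$, and let $\Psi:|\Theta|\to\Berg(\M)$ have the form $\phi_{B_\theta}\circ s$ on each maximal cone $\theta$. Then $\Psi$ extends to a tropical bundle on some member of $\mathfrak{C}(\Theta)$.
\end{proposition}

\begin{proof}
We first make some choices that depend only on $\Theta$. Let $V_0$ be its lineality space. Completing $\Theta/V_0$ gives a complete fan $\overline\Theta$ with $\Theta$ as a subfan. For each ray $\rho$ of $\overline\Theta/V_0$, choose a lattice vector $v_\rho\in\R^r/\R\one$ whose image generates $\rho$. For a maximal cone $\theta\in\Theta$ and a point $z$ of a cone $\sigma\in\overline\Theta$, define
\[
h_\theta(z)=\max\Bigl\{\sum_{v_\rho\in\sigma\setminus\theta}c_\rho\ \Bigm|\ z\in\sum_{v_\rho\in\sigma}c_\rho v_\rho+V_0,\ c_\rho\geq 0\Bigr\}.
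\]
The maximum is finite because $\sigma/V_0$ is strongly convex. Only the rays of the smallest cone containing $z$ can occur, so it does not depend on $\sigma$, and $h_\theta$ vanishes on $\theta$. By linear programming duality, $h_\theta|_\sigma$ is a minimum of finitely many rational linear forms. Choose an integer $n>0$ that clears the denominators of all these forms and satisfies $n\geq|s_i(v_\rho)-s_j(v_\rho)|$ for all $i,j,\rho$. Let $\mathcal{A}$ be the set of pairs $(\theta,i)$ with $\theta\in\Theta$ maximal and $i\in[r]$, and put
\[
w_{\theta,i}=s_i-nh_\theta.
\]
On each cone of $\overline\Theta$, each $w_a$ with $a\in\mathcal{A}$ is a maximum of finitely many integral linear forms.

Now let $\Psi$ be given, and write $B_\theta=(b_{\theta,1},\dots,b_{\theta,r})$. For $z\in\R^r/\R\one$ define a filtration by
\[
\Psi^+(z)^t=\cl\{b_a\mid a\in\mathcal{A},\ w_a(z)\geq t\}.
\]
We check that $\Psi^+=\Psi$ on each maximal cone $\theta'\in\Theta$. There $w_{\theta',i}=s_i$, so $\Psi^+(z)^t\supset\Psi(z)^t$. For the reverse inclusion, fix $(\theta,i)\in\mathcal{A}$, and let $J$ be the smallest set with $b_{\theta,i}\in B_{\theta'}(J)$. Let $j\in J$. At a point $z\in\theta\cap\theta'$, the element $b_{\theta,i}$ lies in the flat $\Psi(z)^{s_i(z)}$, which forces $s_j(z)\geq s_i(z)$. So $s_i-s_j\leq 0$ on $\theta\cap\theta'$, and in particular $s_i-s_j$ vanishes on $V_0$. Expanding an arbitrary $z\in\theta'$ in the vectors $v_\rho\in\theta'$, we get $s_i(z)-s_j(z)\leq nh_\theta(z)$. Thus $s_j\geq w_{\theta,i}$ on $\theta'$ for all $j\in J$. It follows that $w_{\theta,i}(z)\geq t$ implies $b_{\theta,i}\in\Psi(z)^t$, as required.

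It remains to find a fan that carries $\Psi^+$. Let $\mathcal{B}$ be the set of $r$-element subsets $\beta\subset\mathcal{A}$ for which $(b_a)_{a\in\beta}$ is a basis of $\M$, and put
\[
H=\max_{\beta\in\mathcal{B}}\sum_{a\in\beta}w_a.
\]
This function is convex and piecewise linear on each cone of $\overline\Theta$. Subdividing each cone into the domains of linearity of $H$ gives a complete rational fan $\Theta^+$. It depends on $\Psi$ only through $\mathcal{B}$, so only finitely many fans $\Theta^+$ arise. Let $\mathfrak{C}(\Theta)$ be the set of them.

Suppose that $\beta$ attains the maximum at $z$. Then for each $t$, the $b_a$ with $a\in\beta$ and $w_a(z)\geq t$ span $\Psi^+(z)^t$, since otherwise a basis exchange would increase the sum. In other words,
\begin{equation}\label{eq:greedy}
\Psi^+(z)=\phi_{(b_a)_{a\in\beta}}\bigl((w_a(z))_{a\in\beta}\bigr).
\end{equation}
So $H(z)$ is the sum of the jumps of $\Psi^+(z)$. On $|\Theta|$ this is the linear function $\sum_is_i$. Hence no cone of $\Theta$ is subdivided, and $\Theta$ is a subfan of $\Theta^+$.

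Finally, let $\tau\in\Theta^+$, and choose $\beta$ attaining the maximum at a point of the relative interior of $\tau$. The function $\sum_{a\in\beta}w_a-H$ is convex and nonpositive on $\tau$, and it vanishes at that point. So it vanishes on $\tau$, and \eqref{eq:greedy} holds on all of $\tau$. The convex functions $w_a$, for $a\in\beta$, have a linear sum on $\tau$. So each is linear on $\tau$, and hence agrees there with an integral form. Thus $\Psi^+$ is a tropical bundle on $\Theta^+$.
\end{proof}

\subsection{Proofs of the main theorems}
Let $\Phi$ be a tropical bundle with trivial Chern class on a complete fan $\Delta$, so that $\Phi|_\delta=\phi_{B_\delta}\circ T$ for all $\delta\in\Delta$. The next lemma is~\cite[Lem.~4.1]{Cri}, see also~\cite[Prop.~4.8]{Pay}. We include the short proof in our notation.

\begin{lemma}\label{lem:deco}
There is a unique flag decoration $F$ with $\Phi(x)^t=F(T(x)^{\geq t})$ for all $x$ and $t$.
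\end{lemma}

\begin{proof}
The points having $S\in\cS$ as a level set form the convex set $O_S$ defined by $u_i>u_j$ for $i\in S$ and $j\notin S$. For $x\in O_S$, the filtration $\Phi(x)$ has exactly one flat of rank $|S|$. On $O_S\cap\delta$ this flat is $B_\delta(S)$. The sets $O_S\cap\delta$ form a finite closed cover of the connected space $O_S$, so the flat does not depend on $x$. Call it $F(S)$. The flats attached to the level sets of one point belong to one filtration, so they are nested.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
Only finitely many fans $\Theta$ in $\R^r/\R\one$ have all their cones generated by $0/1$ vectors. Let $\mathfrak{X}_r$ be the union of the corresponding sets $\mathfrak{C}(\Theta)$.

Let $F$ be the flag decoration of $\Phi$ and let $\Theta=\Theta(F)$. By Theorem~\ref{thm:fan}, the maps $\phi_{B_y}\circ s$ on the cones $\theta_y$ glue to a tropical bundle $\Psi$ on $\Theta$. By Proposition~\ref{prop:extend}, it extends to some $\Theta^+\in\mathfrak{X}_r$.

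Let $\delta\in\Delta$ be a maximal cone, and choose a generic point $y\in\delta$. For every level set $S$ of every point of $\delta$ we have $F(S)=B_\delta(S)$. Any two such sets therefore have defect zero, so they all belong to $\cS_y$. It follows that $U(\delta)\subset\theta_y$, and that $\Phi=\phi_{B_y}\circ T$ on $\delta$. Since $s(U(x))=T(x)-u_r(x)\one$, we conclude that $\Psi\circ U=\Phi\otimes(-u_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coarsest}]
Let $y$ be an interior point of a maximal cone $C$ of $\Sigma(\bu)$. Every level set of a point of $C$ is a level set of $y$, so $U(C)\subset\theta_y$. Thus $\Xi$ coarsens $\Sigma(\bu)$. The identity $\Phi=(\Psi\circ U)\otimes u_r$ shows that $\Phi$ is a tropical bundle on $\Xi$, and hence on each refinement of $\Xi$. Conversely, $\bu$, $F$ and $\Theta$ depend only on the map $\Phi$. If $\Phi$ is a tropical bundle on a complete fan $\Gamma$, the last paragraph of the previous proof applies to $\Gamma$, and shows that $\Gamma$ refines $\Xi$.
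\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $E$ be the fiber of $\mathcal{E}$ over the identity. The matroid of nonzero vectors of $E$ is modular, so \eqref{hyp} holds. By the correspondence of Section~\ref{ssec:bundles}, part (1) follows from Theorem~\ref{thm:tropical} and part (2) from Corollary~\ref{cor:coarsest}.
\end{proof}

\begin{remark}
The bundle $\Psi$ involves finitely many bases. So for a finite representable matroid, Theorem~\ref{thm:tropical} holds for arbitrary roots after adding finitely many vectors to a representation. This is consistent with~\cite[Ex.~4.2]{Cri}. The matroid there, on the elements $a,\dots,f$, is represented by taking a basis $(c,o,f,b)$ and setting $a=b+o$, $d=c+o$ and $e=f+o$. Once the vector $o$ is added, the bundle of that example becomes the trivial bundle $\phi_{(c,o,f,b)}\circ T$.
\end{remark}

\subsection{Sharpness}
The four examples below prove the four parts of Theorem~\ref{thm:sharp} in order. Three of them use the following lemma, whose proof follows that of~\cite[Prop.~5.5]{Cri}.

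\begin{lemma}\label{lem:rigid}
Let $P\subset M_\R$ be a full-dimensional rational polytope whose $2$-faces are all triangles. Then its normal fan $\Delta$ has no coarsening other than itself and the trivial fan.
\end{lemma}

\begin{proof}
Let $\Gamma\neq\Delta$ be a coarsening. Call an edge of $P$ \emph{contracted} if the normal cones of its endpoints lie in the same cone of $\Gamma$. Some edge is contracted, since a maximal cone of $\Gamma$ that contains several maximal cones of $\Delta$ contains two adjacent ones.

Near a point $x$ in the relative interior of the normal cone of a triangular face, $\Delta$ is the product of a linear space with three plane sectors. Any two of the sectors have total angle greater than $\pi$. So a cone of $\Gamma$ that contains two of the three corresponding normal cones has $x$ in its interior, and it then contains the third. Thus if one edge of a $2$-face is contracted, all three are. Any two edges of $P$ are linked by a sequence of edges in which consecutive ones share a $2$-face. So all edges are contracted, and $\Gamma$ is trivial.
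\end{proof}

Consequently, if a twist of a nontrivial bundle on such a fan $\Delta$ is pulled back along a morphism $A:\Delta\to\Delta'$, then $A^{-1}\Delta'=\Delta$.

\begin{example}[The dimension bound]
For $r\geq 2$, the bundle $\mathcal{O}(1)\oplus\Omega(1)$ on $\mathbb{P}^{r-1}$ is nontrivial of rank $r$ and has trivial Chern class. If a twist of it is pulled back along $A:\Delta\to\Delta'$, then $A^{-1}\Delta'$ is the fan of $\mathbb{P}^{r-1}$. So $A$ is injective modulo the lineality space of $\Delta'$, and $\dim X_{\Delta'}\geq r-1$.
\end{example}

\begin{example}[Projectivity]
It is known that $\Sigma_4$ has coarsenings that are not polytopal~\cite{Stu,HMSSW}. We realize one by a bundle. Let $N=\Z^4/\Z\one$ and $u_i=x_i-x_4$. Writing $\{i,j,l,m\}=[4]$, the six cones
\[
\gamma_{ij}=\{x\mid \min(x_i,x_j)\geq\max(x_l,x_m)\}=\cone(e_i,e_j,-e_l,-e_m)
\]
are the cones over the facets of a cube. Let $\Delta$ be the fan obtained by cutting $\gamma_{12}$ along $x_1=x_2$. The new wall is $\cone(-e_3,-e_4)$. Let $C\subset X_\Delta$ be its invariant curve.

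Let $E=P\oplus Q$ with $\dim P=\dim Q=2$. Choose pairwise independent vectors $q_1,\dots,q_4\in Q$ and pairwise independent vectors $p_2,p_3,p_4\in P$, and set $p_1=p_2$. The flag decoration
\[
F(i)=\langle p_i\rangle,\qquad F(ij)=P,\qquad F([4]\setminus i)=P+\langle q_i\rangle
\]
defines a map $\Phi$ by the formula of Lemma~\ref{lem:deco}. On $\gamma_{ij}\neq\gamma_{12}$ we have $\Phi=\phi_B\circ T$ for $(b_i,b_j,b_l,b_m)=(p_i,p_j,q_m,q_l)$. On the halves $x_1\geq x_2$ and $x_2\geq x_1$ of $\gamma_{12}$ we can use the bases $(p_1,p_3,q_4,q_3)$ and $(p_3,p_1,q_4,q_3)$. So $\Phi$ defines a toric vector bundle $\mathcal{E}$ on $X_\Delta$ with trivial Chern class. Over the last two charts it splits into the line bundles given by $\max(u_1,u_2)$, $\min(u_1,u_2)$, $u_3$ and $u_4$. Hence $\mathcal{E}|_C\cong\mathcal{O}(1)\oplus\mathcal{O}(-1)\oplus\mathcal{O}^2$.

For a piecewise linear function $h$ on $\Delta$, put $\epsilon_{ij}=h(e_i)+h(e_j)-h(-e_l)-h(-e_m)$. This number vanishes exactly when $h$ is linear on $\gamma_{ij}$. The identity $\epsilon_{12}+\epsilon_{34}=\epsilon_{13}+\epsilon_{24}$ shows that $\epsilon_{12}=0$. So every line bundle on $X_\Delta$ has degree zero on $C$, and every morphism to a projective variety contracts $C$. Therefore, for $r\geq 4$, the bundle $\mathcal{E}\oplus\mathcal{O}^{r-4}$ is not pulled back from any projective variety, even nonequivariantly.
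\end{example}

\begin{example}[Surjectivity]\label{ex:triangle}
Let $N=\Z^2$ and $d\geq 1$, and put
\[
u_1=(1,0),\qquad u_2=(0,1),\qquad u_3=(-1,-d),\qquad u_4=0.
\]
Let $\Delta_d$ be the normal fan of the triangle $u_1u_2u_3$. Its maximal cones are the sets $\delta_i$ where $u_i$ is largest, for $i\leq 3$. Let $E$ have basis $p,v_1,v_2,v_3$, choose $\lambda\in k\setminus\{0,1\}$, and put
\[
v_{12}=v_1-v_2,\qquad v_{23}=v_2-v_3,\qquad v_{13}=v_3-\lambda v_1,
\]
with $v_{ji}=v_{ij}$. On $\delta_i$ use the basis with $b_i=p$, $b_4=v_i$, and $b_j=v_{ij}$ for $j\in[3]\setminus i$. On the ray $\delta_i\cap\delta_j$ the nonempty proper level sets are $ij$ and $ij4$, and both bases give
\[
F(ij)=\langle p,v_{ij}\rangle,\qquad F(ij4)=\langle p,v_i,v_j\rangle.
\]
We obtain a toric vector bundle $\mathcal{E}_d$ with trivial Chern class. It is nontrivial because $F(1)=F(2)$. Since $\lambda\neq 1$, the subspaces $F(12)$, $F(13)$ and $F(23)$ span $E$.

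Suppose that a twist of $\mathcal{E}_d$ is the pullback along $A:N\to N'$ of a bundle $\mathcal{F}$ with trivial Chern class on a complete fan $\Delta'$. If $A$ is a surjective morphism of fans, the condition on the Chern class is automatic. Number the roots $t_i$ of $\mathcal{F}$ so that $(t_i-t_4)\circ A=u_i$. The flag decoration of $\mathcal{F}$ extends $F$. If the $t_i$ were affinely independent, it would assign to the set $123$ a subspace of dimension $3$ containing $F(12)$, $F(13)$ and $F(23)$. This is impossible. So the lattice generated by the $t_i-t_4$ has rank at most $2$. It maps onto $M$, and hence isomorphically. The inverse gives a map $R:N'\to N$ with $R\circ A=\mathrm{id}$ and $t_i-t_4=u_i\circ R$.

Let $\Xi'$ be the coarsest fan of $\mathcal{F}$. It coarsens the sweep fan of the $t_i$, so its cones contain $\ker R$. Therefore $\Xi'=R^{-1}A^{-1}\Xi'$, and $A^{-1}\Xi'=\Delta_d$ by Lemma~\ref{lem:rigid}. So $\Delta_d$, with its lattice, is the quotient of a coarsening of $\Delta'$ by its lineality space. A given $\Delta'$ has finitely many coarsenings. On the other hand, the primitive generators $(1,1)$ and $(-d-1,1)$ of $\delta_2$ span a sublattice of index $d+2$. Hence each $\Delta'$ serves for only finitely many $d$.
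\end{example}

\begin{example}[The V\'amos matroid]
This matroid is also a source of pathologies in~\cite{KM2,KhM}. It has rank $4$, and its ground set is the disjoint union of four pairs $L_i=\{p_i,q_i\}$. Its only dependent sets of size at most $4$ are the five sets $L_i\cup L_j$ with $i\neq j$ and $\{i,j\}\neq\{3,4\}$.

Let $N=\Z^3$, and put $u_1=x_1$, $u_2=x_2$, $u_3=-x_1-x_2$ and $u_4=0$. The half-spaces $H_i=\{u_i\geq 0\}$, for $i\leq 3$, cover $N_\R$. Define $\Phi=\phi_{(p_1,p_2,p_3,q_i)}\circ T$ on $H_i$. On $H_i\cap H_j$, a level set that contains $4$ also contains $i$ and $j$, and $\cl\{p_i,p_j,q_i\}=\cl\{p_i,p_j,q_j\}$. So $\Phi$ is well defined. It is a tropical bundle with trivial Chern class on each complete fan whose cones each lie in some $H_i$. Call such a fan \emph{admissible}.

The bundle $\Phi$ stays nontrivial in every rank $4$ extension of the matroid. Indeed, $F(14)=\cl L_1$ and $F(24)=\cl L_2$, so a global basis would have $b_4\in\cl L_1\cap\cl L_2$. For $j=3,4$, the element $b_4$ would then lie in $\cl(L_1\cup L_j)\cap\cl(L_2\cup L_j)$. This flat has rank at most $3+3-4$, so it equals $\cl L_j$. We would get $\rk(L_3\cup L_4)\leq 3$, which is false.

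Next we construct simplicial polytopes with admissible outer normal fans. Choose a rational triangle $u_1'u_2'u_3'$ in the plane of $u_1u_2u_3$, close to that triangle and with no side parallel to one of its sides. The convex hull of the six points $u_i+x_3$ and $u_i'-x_3$ in $M_\R$ is simplicial. The normal cone at $u_i+x_3$ lies in the set where $u_i=\max_{j\leq 3}u_j$, and the one at $u_i'-x_3$ lies in the set where $u_i'=\max_{j\leq 3}u_j'$. Both sets lie in $H_i$ if the triangles are close enough.

Now take a facet whose outer normal is not on the line $x_1=x_2=0$. This normal is interior to some $H_i$. Add a rational point slightly beyond the barycenter of the facet. The polytope stays simplicial and gains a vertex. The old normal cones can only shrink, and the new one is close to the normal of the facet, so it lies in $H_i$. Repeating this step gives admissible fans $\Delta$ with arbitrarily many cones, to which Lemma~\ref{lem:rigid} applies. If a twist of $\Phi$ is pulled back along $A:\Delta\to\Delta'$, then $A^{-1}\Delta'=\Delta$, so $\Delta'$ has at least as many cones as $\Delta$. No finite set of fans $\Delta'$ can serve for all $\Delta$.
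\end{example}

\section{Applications}\label{sec:appl}

Both applications use the fan $\Xi$ of Theorem~\ref{thm:vector}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $\mathcal{E}$ is nontrivial. Then $\Xi$ is nontrivial, so $X$ surjects onto the complete toric variety $X_\Xi$, which has positive dimension. The cones of $\Xi$ contain $\ker U$, so $\dim X_\Xi$ is at most the dimension of the affine span of $\bu$. If the roots lie in an affine plane, then $X_\Xi$ is a complete toric curve or surface. It is therefore projective, a contradiction.

Otherwise there are exactly four distinct roots, and they are affinely independent. A rational linear isomorphism then identifies $\Sigma(\bu)$, modulo its lineality space, with $\Sigma_4$. By Studen\'y's classification~\cite{Stu}, see also~\cite[Sec.~1]{HMSSW}, every coarsest nontrivial coarsening of $\Sigma_4$ is the normal fan of a polytope. So $\Xi$ has a nontrivial polytopal coarsening. This again gives a nonconstant morphism from $X$ to a projective variety.
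\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\Delta$ be the normal fan of a simplicial lattice polytope of dimension $n$ with more than $r!$ vertices, for instance a cyclic polytope. Since $n\geq 3$, its $2$-faces are triangles. Let $\mathcal{E}$ be a toric vector bundle on $X_\Delta$ of rank at most $r$ with trivial Chern class. Its fan $\Xi$ coarsens the sweep fan, so it has at most $r!$ maximal cones. Thus $\Xi\neq\Delta$. By Lemma~\ref{lem:rigid} the fan $\Xi$ is trivial, and so is $\mathcal{E}$.
\end{proof}

\begin{remark}
The variety in Theorem~\ref{thm:existence} must depend on $r$. On any projective toric variety of positive dimension, the pullback of $\mathcal{O}(1)\oplus\Omega(1)$ under an equivariant projective embedding is nontrivial and has trivial Chern class.
\end{remark}

\end{document}
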